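# A short proof of the characterization of graph properties testable against an unknown distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner and Shapira proved that a graph property is testable in the vertex-distribution-free model if and only if it is hereditary and extendable. We give a short, finite and self-contained proof. It consists of an energy increment, a telescoping sum, and a random map from one far graph into another. It uses no regular pairs, Ramsey theory, graph limits or earlier removal lemma.

## 1. Introduction

Graphs are finite and simple, with at least one vertex. A graph property $\Pi$ is *hereditary* if it is closed under taking induced subgraphs. It is *extendable* if every graph in $\Pi$ is an induced subgraph of a graph in $\Pi$ with one more vertex.

A *weighted graph* is a graph $G$ with a probability distribution $D=D_G$ on its vertices. Zero weights are allowed. A pair $\{u,v\}$ has weight $D(u)D(v)$. We call $G$ *$\varepsilon$-far* from $\Pi$ if every graph in $\Pi$ on the vertex set $V(G)$ differs from $G$ on pairs of total weight at least $\varepsilon$.

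In Goldreich's *vertex-distribution-free* (VDF) model [10], a tester is given $\varepsilon\in(0,1)$. It draws independent vertices from $D$ and queries adjacencies between them. It knows neither $D$ nor $|V(G)|$. It must accept with probability at least $2/3$ if $G\in\Pi$, and reject with probability at least $2/3$ if $G$ is $\varepsilon$-far from $\Pi$. The property is *testable* if this can be done with a number of samples and queries bounded in terms of $\varepsilon$.

We reprove the following two theorems of Gishboliner and Shapira [9].

**Theorem 1.** *A graph property is testable in the VDF model if and only if it is hereditary and extendable. In that case it is testable with one-sided error.*

**Theorem 2 (weighted removal lemma).** *Let $\Pi$ be hereditary and extendable, and let $0<\varepsilon<1$. There is $s=s(\Pi,\varepsilon)$ such that, in every weighted graph that is $\varepsilon$-far from $\Pi$, the set of vertices obtained in $s$ independent samples induces a graph outside $\Pi$ with probability at least $2/3$.*

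### Previous work

For the uniform distribution, Alon and Shapira [2] proved that every hereditary property is testable, using the strong regularity lemma [1]. Lovász and Szegedy [12] gave a short proof from the existence of graph limits, and Rödl and Schacht [15] extended the result to hypergraphs. Carenini, Seth and Yoshida [5] recently showed that such removal statements are equivalent to container statements.

Austin and Tao [3] and Lovász and Szegedy [14] obtained weighted versions in which repeated samples of one vertex count as different vertices. As explained in [9], these only show that a blow-up of the sample violates $\Pi$, which does not justify rejection. Vertices of large weight are the obstacle.

The only proof of Theorems 1 and 2 that I know is the one in [9]. It develops weighted versions of Szemerédi's regularity lemma, the strong regularity lemma, the selection of representative sets, and a Ramsey lemma for regular pairs. It combines these with a hierarchy of weight thresholds to obtain a decomposition satisfying eight conditions. It then cleans the graph and analyses it through coloured embedding schemes. In all, it uses thirteen lemmas.

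### What is new

The main contribution is a proof of Theorem 2 from three elementary lemmas, all proved below.

We record a partition only through its rounded weights and densities, which we call its *type*. For each type that occurs in a far graph, we fix one such graph $G$ in advance. Given a far input $H$, we find a stable partition of it and map the fixed graph $G$ of the same type randomly into $H$. This shows that $H$ contains many copies of a slight modification of $G$. The modification violates $\Pi$ because $G$ is far.

Three devices deal with arbitrary weights.

- The weight of the one-vertex parts is added to the energy of a partition.
- All averages are over pairs of distinct vertices, so the counting lemma counts injective copies with no assumption on the weights.
- Vertices that collide under the random map are deleted, at a small expected cost.

Sections 2–4 contain the whole proof of both theorems. The appendix gives a quantitative by-product that the proof does not need. For finitely many forbidden induced subgraphs, it obtains a tower-type bound on $s$. The bound noted in [9] is of wowzer (iterated tower) type, and the authors suggest there that a tower-type bound might be possible.

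### Borrowed ideas

Stable partitions are a variant of the final partitions of Fischer and Newman [7], and they play the role of the weak regular partitions of Frieze and Kannan [8]. Counting by replacing one pair at a time is standard [13]. Classifying vertices by their adjacency to sampled vertices is also a known device; see [11, 4]. Rounding only where a density is extreme, and obtaining the forbidden subgraph from another far graph, go back to [12] and, in finite form, to [15]. The use of extendability to discard vertices of intermediate weight comes from [9], as does the easy "only if" argument.

## 2. Stable partitions and counting

Let $H$ be a weighted graph, and let $\Omega$ be the set of ordered pairs of **distinct** vertices. Give $\Omega$ the measure $\mu(x,y)=D(x)D(y)$. Its total mass is at most $1$, so $\|f\|_1\le\|f\|_2$ for functions on $\Omega$. We identify $H$ with its adjacency function $\Omega\to\{0,1\}$.

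Let $\mathcal P=(P_1,\dots,P_k)$ be a partition of $V(H)$. Its *blocks* are the sets $\Omega\cap(P_i\times P_j)$, including those with $i=j$. We use the following notation.

- $d_{ij}$ is the $\mu$-average of $H$ on the block $(i,j)$, or $0$ if the block has measure zero.
- $H_{\mathcal P}$ is the function on $\Omega$ equal to $d_{ij}$ on the block $(i,j)$.
- $\sigma(\mathcal P)$ is the total weight of the parts that consist of one vertex.

Call $\mathcal P$ *$(M,\eta)$-stable* if every refinement $\mathcal R$ with at most $Mk$ parts satisfies
$$
\|H_{\mathcal R}-H_{\mathcal P}\|_1\le\eta
\qquad\text{and}\qquad
\sigma(\mathcal R)-\sigma(\mathcal P)\le\eta .
$$

**Lemma 3.** *Let $0<\eta<1$ and $M:\mathbb N\to[1,\infty)$. Every partition of a weighted graph into at most $k_0$ parts has a refinement $\mathcal P$ that is $(M(|\mathcal P|),\eta)$-stable, with $|\mathcal P|$ bounded in terms of $\eta$, $M$ and $k_0$ only. If $M$ is constant, then $|\mathcal P|\le k_0M^{2/\eta^2}$.*

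*Proof.* Define the energy $q(\mathcal P)=\|H_{\mathcal P}\|_2^2+\sigma(\mathcal P)\in[0,2]$. If $\mathcal R$ refines $\mathcal P$, Pythagoras' theorem gives
$$
q(\mathcal R)-q(\mathcal P)=\|H_{\mathcal R}-H_{\mathcal P}\|_2^2+\bigl(\sigma(\mathcal R)-\sigma(\mathcal P)\bigr),
$$
and both terms are nonnegative. While the current partition is unstable, replace it by a refinement that witnesses this. Each step raises the energy by more than $\eta^2$, so there are at most $2/\eta^2$ steps. Each step turns $k$ parts into at most $kM(k)$ parts. ∎

For a graph $F$ and a symmetric function $B:\Omega\to[0,1]$, put
$$
t(F,B)=\sum_{\psi}\ \prod_{v\in V(F)}D(\psi v)\prod_{uv\in E(F)}B(\psi u,\psi v)\prod_{uv\notin E(F)}\bigl(1-B(\psi u,\psi v)\bigr).
$$
The sum is over **injective** maps $\psi:V(F)\to V(H)$. The last two products are over unordered pairs of distinct vertices, and we call their terms the *pair factors*. Thus $t(F,H)$ is the probability that independent samples indexed by $V(F)$ are distinct and form an induced copy of $F$.

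**Lemma 4.** *If $\mathcal Q$ is $(3^N,\delta)$-stable and $|V(F)|\le N$, then $|t(F,H)-t(F,H_{\mathcal Q})|\le N^2\delta$.*

*Proof.* Replace $H$ by $H_{\mathcal Q}$ in one pair factor at a time. It suffices to show that each replacement changes the sum by at most $\delta$.

Consider the replacement for the pair $uv$. Fix the images of all other vertices, and let $T$ be the set of these images. Up to sign, the change in the sum over $x=\psi u$ and $y=\psi v$ is
$$
\sum_{(x,y)\in\Omega}\mu(x,y)\,g(x,y)\,\bigl(H(x,y)-H_{\mathcal Q}(x,y)\bigr).
$$
Here $g(x,y)\in[0,1]$ is the product of the other pair factors, and is defined to be $0$ if $x$ or $y$ lies in $T$.

Refine $\mathcal Q$ to $\mathcal R$ by recording, for each $z\in T$, whether a vertex is equal to $z$, adjacent to $z$, or neither. Then $|\mathcal R|\le3^N|\mathcal Q|$, and $g$ is constant on every block of $\mathcal R$. We may therefore replace $H(x,y)$ by $H_{\mathcal R}(x,y)$ in the displayed sum. Its absolute value is thus at most $\|H_{\mathcal R}-H_{\mathcal Q}\|_1\le\delta$. Finally, sum over the choices of the fixed images, whose product weights total at most $1$. ∎

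## 3. Mapping one graph into another

An *edit* of a weighted graph $G$ is a graph $F$ with $V(F)\subseteq V(G)$. Its *cost* is the weight of $V(G)\setminus V(F)$ plus the weight of the pairs in $V(F)$ on which $F$ and $G$ differ.

Fix $0<\eta<1/20$. The *type* of a partition $(P_1,\dots,P_k)$ of a weighted graph consists of the number $k$, the set $\{i:|P_i|=1\}$, and the integers
$$
\lfloor kD(P_i)/\eta\rfloor\quad\text{and}\quad\lfloor d_{ij}/\eta\rfloor\qquad(1\le i,j\le k).
$$
For each $k$ there are finitely many types.

**Lemma 5.** *For all positive integers $k,N$ there are $M\ge1$ and $\gamma>0$, depending only on $k,N,\eta$, such that the following holds. Let $G$ and $H$ be weighted graphs with partitions $(U_1,\dots,U_k)$ and $\mathcal P=(P_1,\dots,P_k)$ of the same type. Suppose that $|V(G)|\le N$ and that $\mathcal P$ is $(M,\eta)$-stable. Then $G$ has an edit $F$ of cost less than $20\eta$ with $t(F,H)\ge\gamma$.*

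*Proof.* Put $\gamma=\frac14(\eta/k)^N(\eta/2)^{N^2}$ and $\theta=\eta^2/(kN)$, and then set
$$
\delta=\gamma/N^2,\qquad M=3^{2N/\delta^2}+1/\theta. \tag{1}
$$

**Step 1: consequences of stability.** By Lemma 3, $\mathcal P$ has a $(3^N,\delta)$-stable refinement $\mathcal Q$ with at most $Mk$ parts. Put $B=H_{\mathcal Q}$.

Let $Z$ be the set of vertices of $H$ that have weight at least $\theta$ and do not form one-vertex parts of $\mathcal P$. Making each of them a one-vertex part gives a refinement with at most $k+1/\theta\le Mk$ parts, and raises $\sigma$ by at least $D_H(Z)$. The stability of $\mathcal P$ and Lemma 4 therefore give
$$
\|B-H_{\mathcal P}\|_1\le\eta,\qquad D_H(Z)\le\eta,\qquad t(F,H)\ge t(F,B)-\gamma\ \text{ whenever }|V(F)|\le N. \tag{2}
$$

**Step 2: a random edit.** Write $w_i=D_H(P_i)$. Call $i$ *large* if $w_i\ge\eta/k$, and *small* otherwise. Since the types agree, $D_G(U_i)<\eta/k$ for small $i$, and $D_G(U_i)\le2w_i$ for large $i$.

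For every large $i$ and every $v\in U_i$, independently choose $\phi(v)$ from $D_H$ conditioned on $P_i$. Obtain $F_\phi$ from $G$ as follows.

- **(a)** Delete the parts $U_i$ with $i$ small.
- **(b)** Delete every vertex that shares its image with another vertex.
- **(c)** For each remaining pair $uv$, let $b=B(\phi u,\phi v)$. Make $uv$ a non-edge if $b<\eta$ and an edge if $b>1-\eta$. Otherwise leave it unchanged.

By construction, $\phi$ is injective on $V(F_\phi)$, and all its pair factors in $t(F_\phi,B)$ are at least $\eta$.

**Step 3: the expected cost is at most $10\eta$.** Rule (a) costs at most $\eta$.

For rule (b), let $v\in U_i$ with $i$ large. If $|U_i|=1$, then $v$ cannot collide. Otherwise $|P_i|>1$, since the types agree, so either $\phi(v)\in Z$ or $\phi(v)$ has weight less than $\theta$. Given any image of the second kind, the probability that another vertex has the same image is at most $N\theta/w_i\le\eta$. Hence the expected cost of (b) is at most
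$$
\sum_{i\text{ large}}D_G(U_i)\left(\frac{D_H(Z\cap P_i)}{w_i}+\eta\right)\le2D_H(Z)+\eta\le3\eta .
$$

For rule (c), first suppose that the rule is applied with a single value $b$ to a set of pairs of weighted edge density $d$. The fraction of their weight that changes is
$$
d\cdot\mathbf 1[b<\eta]+(1-d)\cdot\mathbf 1[b>1-\eta]\ \le\ \eta+|d-b|. \tag{3}
$$
Now fix large $i,j$, possibly equal, and a pair $(x,y)$ in the block $(i,j)$ of $H$. The block $(i,j)$ of $G$ has measure at most $4w_iw_j$, and its density is within $\eta$ of $H_{\mathcal P}(x,y)$. By (3), those of its pairs that would change if mapped to $(x,y)$ have measure at most
$$
4w_iw_j\bigl(2\eta+|H_{\mathcal P}(x,y)-B(x,y)|\bigr).
$$
Each of them is mapped to $(x,y)$ with probability $\mu(x,y)/(w_iw_j)$. Sum over $i,j$ and $(x,y)$, and divide by $2$ because the pairs are ordered. By (2), the expected cost of (c) is at most
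$$
2\bigl(2\eta+\|H_{\mathcal P}-B\|_1\bigr)\le6\eta .
$$

**Step 4: one edit occurs often.** By Markov's inequality, $F_\phi$ has cost less than $20\eta$ with probability at least $1/2$. In that case it has at least one vertex, since $20\eta<1$. There are at most $2^{N+\binom N2}\le2^{N^2}$ edits of $G$. So some edit $F$ of cost less than $20\eta$ satisfies $\Pr[F_\phi=F]\ge2^{-N^2-1}$.

For every map $\psi:V(F)\to V(H)$ we have
$$
\prod_{v\in V(F)}D_H(\psi v)\ \ge\ (\eta/k)^N\,\Pr\bigl[\phi|_{V(F)}=\psi\bigr],
$$
because we conditioned only on parts of weight at least $\eta/k$. Sum this over the restrictions $\psi$ of those $\phi$ for which $F_\phi=F$. These maps are injective and all their pair factors are at least $\eta$, so
$$
t(F,B)\ \ge\ \eta^{N^2}(\eta/k)^N\,2^{-N^2-1}=2\gamma .
$$
By (2), $t(F,H)\ge\gamma$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** Say "far" for "$\varepsilon$-far from $\Pi$". Extendability is used only through the following observation.

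> $(\ast)$ If $G$ is far, then no edit of $G$ of cost less than $\varepsilon$ belongs to $\Pi$.

Indeed, if such an edit belonged to $\Pi$, we could put the deleted vertices back one at a time while staying in $\Pi$. The pairs meeting a vertex set $S$ have total weight at most $D_G(S)$. The resulting graph would therefore differ from $G$ on pairs of total weight less than $\varepsilon$.

Put $\eta=\varepsilon/20$. For every type that occurs in some far weighted graph, fix one such graph, with a partition of that type, as its *representative*. There are finitely many types with $k$ parts, so their representatives all have at most $N(k)$ vertices, for some positive integer $N(k)$. Let $M(k)$ and $\gamma(k)$ be given by Lemma 5 for $k$ and $N(k)$. Let $K$ be the bound in Lemma 3 for $\eta$, this function $M$, and $k_0=1$. Set
$$
s=\max_{k\le K}N(k)\lceil2/\gamma(k)\rceil .
$$
All these choices depend only on $\Pi$ and $\varepsilon$.

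Let $H$ be far. By Lemma 3, it has an $(M(k),\eta)$-stable partition into $k\le K$ parts. The type of this partition occurs in a far graph, namely $H$, so it has a representative $G$. Lemma 5 gives an edit $F$ of $G$ of cost less than $\varepsilon$ with $t(F,H)\ge\gamma(k)$. By $(\ast)$, $F\notin\Pi$.

A batch of $N(k)$ samples from $H$ contains an induced copy of $F$ with probability at least $\gamma(k)$. Our $s$ samples include at least $2/\gamma(k)$ independent batches, so they contain such a copy with probability at least $1-e^{-2}>2/3$. Since $\Pi$ is hereditary, the graph they induce is then outside $\Pi$. ∎

**Proof of Theorem 1.** Suppose that $\Pi$ is hereditary and extendable. Draw $s(\Pi,\varepsilon)$ samples, and accept if and only if they induce a graph in $\Pi$. By heredity, graphs in $\Pi$ are always accepted. By Theorem 2, far graphs are rejected with probability at least $2/3$.

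For the converse, let $G$ be an $n$-vertex induced subgraph of a graph $G'$. Give both graphs the uniform distribution on $V(G)$, and put $\varepsilon=1/(2n^2)$. Only vertices of $G$ are ever sampled, so any tester accepts the two inputs with the same probability. It suffices to choose them so that one is in $\Pi$ and the other is $\varepsilon$-far.

- If $\Pi$ is not hereditary, choose $G'\in\Pi$ and $G\notin\Pi$. Every pair of $G$ has weight $1/n^2$, so $G$ is $\varepsilon$-far.
- If $\Pi$ is not extendable, choose $G\in\Pi$ with no one-vertex extension in $\Pi$, and let $G'$ be $G$ with an isolated vertex added. Every graph in $\Pi$ on $V(G')$ differs from $G'$ on a pair inside $V(G)$, so $G'$ is $\varepsilon$-far. ∎

## Appendix. A tower-type bound for finite families

We gave no estimate for $N(k)$. As noted in [9], no bound on $s$ holds uniformly over all properties. For finitely many forbidden graphs, we can use Ramsey's theorem in place of the representatives and obtain an explicit bound. For uniform weights, a tower-type bound is due to Conlon and Fox [6].

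**Theorem 6.** *In Theorem 2, suppose that $\Pi$ is defined by forbidden induced subgraphs with at most $h$ vertices. Then $s$ can be taken to be a tower of twos of height $O(\varepsilon^{-2})$ with $h$ on top.*

*Proof.* Put $\eta=\varepsilon/20$ and $R=4^h$. For each $k$, set
$$
\rho=\bigl(3^{-k^2}/2\bigr)^{R^k},\qquad
\theta=\frac{\rho\eta}{2k^2R^2},\qquad
\gamma=\tfrac14\,\rho\,2^{-(kR)^2}(\eta/k)^h\eta^{h^2},
$$
and define $M(k)$ by (1) with $N=h$.

Let $H$ be far. Start with its partition into single vertices, and merge two parts of weight at most $\eta/2$ for as long as possible. This leaves at most $2/\eta+1$ parts, each of which is a single vertex or has weight at most $\eta$. By Lemma 3, refine this to an $(M(k),\eta)$-stable partition $(P_1,\dots,P_k)$. The pairs inside parts have total weight at most $\eta$. Step 1 of Lemma 5 gives $B$ and $Z$ satisfying (2) with $N=h$. Define large indices as before.

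For each large $i$, independently choose $x_i$ from $D_H$ conditioned on $P_i$. The *pattern* of this choice records the set $I$ of large $i$ with $x_i\notin Z$. For $i<j$ in $I$, it also records whether $B(x_i,x_j)$ is below $\eta$, above $1-\eta$, or neither.

A pattern defines an edit of $H$. Delete the parts with index outside $I$, and in the three cases make the bipartite graph between $P_i$ and $P_j$ empty, make it complete, or leave it unchanged. By (2) and (3), the expected cost is at most $3\eta$. There are at most $3^{k^2}$ patterns, so some pattern $\omega$ of cost less than $6\eta$ has probability at least $3^{-k^2}/2$. From now on, $I$ is the index set of $\omega$.

Now choose $R$ independent points $x_{i,1},\dots,x_{i,R}$ in each large part, in the same way. By Jensen's inequality, applied once for each $i$, with probability at least $\rho$ every choice of one of these points per part has pattern $\omega$. The probability that two points coincide outside $Z$, in a part with more than one vertex, is at most $kR^2\cdot\theta k/\eta=\rho/2$. So with probability at least $\rho/2$, all choices have pattern $\omega$, and the $R$ points are distinct in every $P_i$ with $i\in I$ and $|P_i|>1$.

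Suppose this happens. In each such part, Ramsey's theorem selects $h$ points on whose pairs $B$ is always at least $1/2$ or always less than $1/2$. Apply the edit given by $\omega$, and make each such part a clique or an independent set accordingly. The total cost is less than $7\eta$. By $(\ast)$, the resulting graph contains an induced $F\notin\Pi$ with at most $h$ vertices.

Send the vertices of $F$ in $P_i$ to distinct selected points of $P_i$, or to $x_{i,1}$ if $|P_i|=1$. This map is injective, and all its pair factors in $t(F,B)$ are at least $\eta$. Label each vertex of $F$ by the index $(i,a)$ of its image. There are at most $2^{(kR)^2}$ graphs labelled in this way, so one of them arises with probability at least $\rho\,2^{-(kR)^2-1}$. As in Step 4, this gives $t(F,B)\ge2\gamma$, and hence $t(F,H)\ge\gamma$. Thus $h\lceil2/\gamma\rceil$ samples suffice.

Finally, $M(k)$ and $1/\gamma$ are at most triply exponential in a polynomial in $h$, $k$ and $1/\eta$. The proof of Lemma 3 reaches $(P_1,\dots,P_k)$ in at most $2/\eta^2$ steps, each of which adds a bounded number of levels to the tower. ∎
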